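\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Cooperative Interference Management in Locally Connected Linear Networks: Beyond Zero-Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear interference networks in which each transmitter is heard by $L+1$ consecutive receivers and each message may be given to $M$ transmitters. The asymptotic per-user degrees of freedom (DoF) were known only for $L=1$ or $M=1$. In all other cases the best lower bound was $\max\{\frac12,\frac{2M}{2M+L}\}$, due to El~Gamal, Annapureddy and Veeravalli. We show that this bound is not tight for any $L\ge3$ and $M\ge2$. Our scheme neutralizes interference successively along the line and aligns what is left at a cluster of receivers. For $M\ge L$ it achieves $\frac{2M+L-2}{2M+2L-2}$. If $M>L^2$, or if $L=2$ and $M\ge3$, this value is optimal among all codes that give each message to consecutive transmitters. For unrestricted message assignments, we prove that the per-user DoF loss is $(1+o(1))\frac{L}{2M}$ as $M\to\infty$. If only the average number $B$ of transmitters per message is constrained, the loss is $(1+o(1))\frac{L}{4B}$.
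\end{abstract}

\begin{IEEEkeywords}
Locally connected network, transmitter cooperation, degrees of freedom, interference alignment, and interference neutralization.
\end{IEEEkeywords}

\section{Introduction}
Transmitter cooperation turns backhaul capacity into spectral efficiency. When a message is available at several transmitters, they can shape its signal jointly so that it vanishes at unintended receivers. Since backhaul is limited, each message can reach only a few transmitters, and one would like to know how much interference such limited cooperation removes. The usual benchmark is the per-user degrees of freedom (DoF). It equals $1$ with full cooperation, while interference alignment gives $\frac12$ with no cooperation \cite{CJ}.

For fully connected networks, the authors in \cite{AEV} gave each message to $M$ successive transmitters, and showed that the resulting gain does not scale with the number of users. Locally connected networks, which go back to Wyner's model \cite{Wyner}, behave differently. Suppose that each transmitter interferes with only $L$ receivers. For $L=1$ and a fixed assignment of messages, the authors in \cite{LSW} obtained a per-user DoF of $\frac{M}{M+1}$. Further fixed assignments with $L\le2$ were treated in \cite{LLSW}.

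The work closest to ours is \cite{EAV}, where the assignment is part of the design. Writing $\tau_L(M)$ for the best asymptotic per-user DoF, its authors proved that
\begin{equation}\label{eq:known}
\tau_L(M)\ge\max\left\{\frac12,\frac{2M}{2M+L}\right\}.
\end{equation}
The first term comes from alignment alone. The second comes from zero-forcing alone, and is optimal among interference avoidance schemes. They also showed that \eqref{eq:known} is tight when $L=1$ or $M=1$, and left all other cases open. The authors in \cite{EV} replaced the constraint $M$ by an average backhaul load $B$, and obtained the optimal value $\frac{4B-1}{4B}$ for $L=1$ and integer $B$. Zero-forcing schemes for larger $L$ appear in \cite{EV,BEV}. To our knowledge, for $L\ge2$ and $M\ge2$ there has been no improvement of \eqref{eq:known} and no converse matching it, even to first order in $1/M$.

In this paper, we decide whether \eqref{eq:known} is tight for $L\ge3$, and determine the per-user DoF at large cooperation order. Our contributions are the following.
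\begin{itemize}
\item First, we propose a scheme that combines neutralization with alignment. It strictly exceeds \eqref{eq:known} for every $L\ge3$ and $M\ge2$. For $M\ge L$, its per-user DoF is $\frac{2M+L-2}{2M+2L-2}$.
\item Second, we prove an information-theoretic converse for consecutive transmit sets, the class used in \cite{LSW} and by the scheme of \cite{EAV}. It matches our scheme exactly when $M>L^2$, and when $L=2$ and $M\ge3$.
\item Finally, we remove the restriction to consecutive sets and show that $M(1-\tau_L(M))\to\frac L2$ as $M\to\infty$. Under an average backhaul load $B$, the corresponding limit is $\frac L4$.
\end{itemize}
We do not determine the exact value of $\tau_L(M)$ for unrestricted transmit sets, nor the consecutive optimum outside the range above.

Our starting point is the study of caching in linear networks by Xu, Tao and Zheng \cite{XTZ}. There, transmitters neutralize a symbol one group after another along the line, even when they are not connected to its destination. Nodes are labeled cyclically, so that neighbors always carry distinct labels, and virtual receivers remove the boundary. We use all three ideas. In \cite{XTZ}, receiver caches absorb the interference that neutralization cannot remove. Our receivers have no caches, so we steer this remainder to designated receivers and align it there. The cyclic labeling then proves that the alignment conditions can be solved.

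Several other tools are also borrowed. Pairing two channel states is the principle of ergodic alignment \cite{NGJV}. Using polynomial signals to emulate a desired channel follows \cite{CJ,SA}. Our cut-set lemma is a local form of the outer bound in \cite{AEV}, and Section~\ref{sec:ext} uses the double counting of \cite{KST}.

The results lead to three observations:
\begin{itemize}
\item Two transmitters per message suffice to exceed a per-user DoF of $\frac12$, however large $L$ is. Bound \eqref{eq:known} showed this only for $L\le3$.
\item When $M\ge L$, alignment is worth $\frac{L-2}{2}$ additional transmitters per message compared with zero-forcing.
\item For fixed $L$ and large $M$, neither nonlinear coding nor scattered transmit sets can change the leading term of the DoF loss.
\end{itemize}

Section~\ref{sec:model} describes the model. Section~\ref{sec:scheme} develops the scheme, and Section~\ref{sec:converse} gives the converse for consecutive transmit sets. Section~\ref{sec:ext} treats arbitrary transmit sets and the average backhaul load. Section~\ref{sec:conclusion} closes with open questions.

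Notations: We write $[a:b]=\{a,\ldots,b\}$ and $[b]=[1:b]$. The $k$-th standard basis vector is $\mathbf{e}_k$. The columns of $\bH$ and $\bG$ are $\mathbf{h}_j$ and $\mathbf{g}_i$.

\section{System Model}\label{sec:model}
\subsection{Network Model}
There are $K$ single-antenna transmitters and $K$ single-antenna receivers, both indexed by $[K]$. Transmitter $j$ is heard by receivers $[j:j+L]\cap[K]$, where $L\ge2$. In time slot $t$, receiver $i$ observes
\[
Y_i(t)=\sum_{j\in[i-L:i]\cap[K]}h_{i,j}(t)X_j(t)+Z_i(t),
\]
where the $Z_i(t)$ are independent standard complex Gaussian noises. Centering the connections around each transmitter gives the same asymptotic per-user DoF \cite{EAV}.

The coefficients $h_{i,j}(t)$ are i.i.d. over $i$, $j$ and $t$, with a bounded density of bounded support, and are known to all nodes. Our scheme needs only the current coefficients at the transmitters, while our converses allow noncausal knowledge. We will use the following standard fact. If the entries of a square matrix $\mathbf{A}$ are polynomials in the coefficients and $\det\mathbf{A}\not\equiv0$, then
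\begin{equation}\label{eq:logmoment}
\mathbb{E}\log\left(1+\|\mathbf{A}^{-1}\|^2\right)<\infty.
\end{equation}
It holds because $\log|f|$ is locally integrable for every nonzero polynomial $f$.

\subsection{Message Assignment and Coding Model}
Receiver $k$ wants a message $W_k$, and the messages are independent and uniform. Before the channel is realized, $W_k$ is given to a \emph{transmit set} $\cT_k\subseteq[K]$ with $|\cT_k|\le M$. The assignment is \emph{consecutive} if every $\cT_k$ lies in an interval $[a_k:a_k+M-1]$. The signal of $W_k$ can then reach only the \emph{window}
\[
\cR_k\triangleq[a_k:a_k+w-1],\qquad w\triangleq M+L.
\]
Each codeword is an arbitrary function of the channel coefficients and of the messages available at its transmitter, and has average power at most $P$. Rates $R_k(P)$ are achievable if all error probabilities can be made to vanish as the block length grows.

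\subsection{Performance Metric}
A DoF tuple $(d_k)$ is achievable if it lies in the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable rates.

\begin{definition}
Let $\eta_L(K,M)$ be the largest achievable $\sum_kd_k$ over all assignments with $|\cT_k|\le M$. The asymptotic per-user DoF is
\[
\tau_L(M)\triangleq\limsup_{K\to\infty}\frac{\eta_L(K,M)}{K}.
\]
We define $\tau^{\rm c}_L(M)$ in the same way over consecutive assignments, so that $\tau^{\rm c}_L(M)\le\tau_L(M)$.
\end{definition}

\begin{remark}
It is convenient to work with the \emph{loss} $r_i\triangleq1-d_i\in[0,1]$ of receiver $i$, and to write $r(\cN)=\sum_{i\in\cN}r_i$. The zero-forcing scheme of \cite{EAV} loses $L$ in every $2M+L$ users by switching off $L$ receivers. For $M\ge L$, our scheme loses the same amount in every $2M+2L-2$ users, by letting $2L$ receivers lose $\frac12$ each.
\end{remark}

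\section{Achievable Scheme}\label{sec:scheme}
Throughout this section $M\ge2$.

\subsection{Message Assignment Strategy}
Define the block length
\begin{equation}\label{eq:N}
N\triangleq\begin{cases}
2M+2L-2,&\text{if }M\ge L,\\
3L+M-2+(L-M)\left\lceil\frac{L}{M-1}\right\rceil,&\text{if }M<L.
\end{cases}
\end{equation}
In both cases $N\ge2M+2L-2$. We cut the network into blocks of $N$ users, switch off the fewer than $N$ users left over, and silence the last $L$ transmitters of every block. The blocks then do not interfere with each other. We describe one block, with receivers $[N]$ and active transmitters $[N-L]$.

The first $M-1$ and the last $M-1$ receivers are called \emph{clean}. The others, $[M:N-M+1]$, are called \emph{shared}. The transmitters in
\[
\cI\triangleq[M:N-M-L+1]
\]
are heard only by shared receivers and are called \emph{inner}. There are at least $L$ of them.

User $k$ is assigned $\cT_k=[a_k:a_k+M-1]$ with $a_k=k-o_k$. The offset $o_k$ is $0$ for $k\le L$. After that it grows by one at each step until it reaches $w-1$, where it stays. If $M<L$, it pauses for $L-M$ steps after every $M-1$ increments, which makes $\lceil L/(M-1)\rceil$ pauses on the way. By \eqref{eq:N}, the value $w-1$ is reached no later than at $k=N-L+1$. Hence:
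\begin{itemize}
\item[(P1)] $a_k$ is nondecreasing, with $a_k=k$ for $k\le L$ and $a_k=k-w+1$ for $k>N-L$;
\item[(P2)] $o_{k+m-1}-o_k\le M-1$ whenever $m\le L$.
\end{itemize}
In particular, $k\in\cR_k\subseteq[N]$ and $\cT_k\subseteq[N-L]$. We put $\cJ_k\triangleq\cT_k\cap\cI$.

\subsection{Transmission Exploiting Interference Neutralization and Interference Alignment}
The channel of a block is an $N\times(N-L)$ band matrix $\bH$, whose column $\mathbf{h}_j$ has nonzero entries exactly on $[j:j+L]$. We call $\bG\in\mathbb{C}^{L\times N}$ a \emph{check matrix} of $\bH$ if $\bG\bH=\mathbf{0}$ and every $L$ columns of $\bG$ are independent. It describes what successive neutralization can do.

\begin{lemma}\label{lem:neut}
Let $\bG$ be a check matrix of $\bH$. If $\mathbf{y}$ is supported on $\cR_k$ and $\bG\mathbf{y}=\mathbf{0}$, then $\mathbf{y}=\bH\mathbf{x}$ for some $\mathbf{x}$ supported on $\cT_k$. This $\mathbf{x}$ is a holomorphic function of $\bH$ and $\mathbf{y}$.
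\end{lemma}
\begin{proof}
Go through $j\in\cT_k$ in increasing order. Choose $x_j$ to cancel what the earlier transmitters have caused at receiver $j$ and to leave the value $y_j$ there. This only requires division by $h_{j,j}$. The residual $\mathbf{y}-\bH\mathbf{x}$ lies in the kernel of $\bG$ and is supported on the last $L$ receivers of $\cR_k$. It is therefore zero.
\end{proof}

We first design a scheme for two slots with channels $\bH$ and $\bH'$, where we are free to choose $\bH'$. Every symbol will vanish at all unintended clean receivers, and will arrive with equal gains in the two slots at all unintended shared receivers. Afterwards we show how to emulate this pair of slots on the actual channel.

\begin{example}[$L=M=3$]
Here $N=10$. Receivers $1,2,9,10$ are clean, and transmitters $3,4,5$ are inner. Table~\ref{tab:example} lists the assignment.

\begin{table}[t]
\centering
\caption{Message assignment in one block when $L=M=3$}\label{tab:example}
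\begin{tabular}{|c|c|c|c|c|c|}
\hline
User $k$&$1$&$2$&$3,\ldots,8$&$9$&$10$\\\hline
$\cT_k$&$\{1,2,3\}$&$\{2,3,4\}$&$\{3,4,5\}$&$\{4,5,6\}$&$\{5,6,7\}$\\\hline
$\cJ_k$&$\{3\}$&$\{3,4\}$&$\{3,4,5\}$&$\{4,5\}$&$\{5\}$\\\hline
Symbols in two slots&$2$&$2$&$1$ each&$2$&$2$\\\hline
\end{tabular}
\end{table}

Take a generic $\bG$. Put $\mathbf{v}_3=\mathbf{g}_1$ and $\mathbf{v}_5=\mathbf{g}_{10}$, and let $\mathbf{v}_4$ span the line in which the planes $\mathrm{span}(\mathbf{g}_1,\mathbf{g}_2)$ and $\mathrm{span}(\mathbf{g}_9,\mathbf{g}_{10})$ meet. Then every $\mathbf{g}_k$ is a combination of the $\mathbf{v}_j$ with $j\in\cJ_k$. Choose $\mathbf{u}_j$ supported on $[j:j+2]$ with $\bG\mathbf{u}_j=\mathbf{v}_j$, and let the inner columns in the second slot be $\mathbf{h}_j+\epsilon\mathbf{u}_j$.

In the second slot, user $1$ can produce the received vector $\mathbf{h}_3+\epsilon\mathbf{u}_3$. In the first slot, the same vector violates the check by $\epsilon\mathbf{g}_1$, and subtracting $\epsilon\mathbf{e}_1$ repairs this. By Lemma~\ref{lem:neut}, user $1$ can thus send a symbol that reaches receiver $1$ in the first slot, vanishes at receiver $2$, and is aligned at receivers $3,\ldots,6$. Exchanging the roles of the two slots gives user $1$ a second symbol. In total, $14$ symbols are delivered to $10$ users in two slots. The per-user DoF is $\frac7{10}$, whereas \eqref{eq:known} gives $\frac23$.
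\end{example}

We now turn to general $L$ and $M$. The vectors $\mathbf{v}_j$ of the example are supplied by the next lemma, which is proved in Appendix~A.

\begin{lemma}\label{lem:factor}
There is a nonempty open set $\Omega\subseteq\mathbb{C}^{L\times N}$ on which one can define holomorphic functions $\mathbf{v}_j(\bG)\in\mathbb{C}^L$ and $c_{j,k}(\bG)\in\mathbb{C}$ such that
\begin{equation}\label{eq:factor}
\mathbf{g}_k=\sum_{j\in\cJ_k}c_{j,k}\mathbf{v}_j\qquad\text{for all }k\in[N].
\end{equation}
\end{lemma}

\emph{Sketch of the proof}: Label the inner transmitters cyclically with the $L$ standard basis vectors. At this point, the linearization of \eqref{eq:factor} splits into $L$ bipartite matching problems, and (P1) and (P2) make each of them solvable.

\subsubsection{First slot}
Fix $\bG_0\in\Omega$ in which every $L$ columns are independent. Let $\bH_0$ be a band matrix with check matrix $\bG_0$. It exists because every $L+1$ consecutive columns of $\bG_0$ satisfy a linear relation whose coefficients are all nonzero.

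For $\bH$ near $\bH_0$, let $\bG$ have the same first $L$ columns as $\bG_0$, and determine $\mathbf{g}_{j+L}$ recursively from $\bG\mathbf{h}_j=\mathbf{0}$. Then $\bG$ is a check matrix of $\bH$, lies in $\Omega$, and is holomorphic in $\bH$. For $j\in\cI$, let $\mathbf{u}_j$ be the unique vector supported on $[j:j+L-1]$ with $\bG\mathbf{u}_j=\mathbf{v}_j$. Define
\[
\mathbf{f}_k\triangleq\sum_{j\in\cJ_k}c_{j,k}\mathbf{h}_j,\qquad
\mathbf{b}_k\triangleq\sum_{j\in\cJ_k}c_{j,k}\mathbf{u}_j.
\]
Both vectors are supported on the shared receivers in $\cR_k$, and
\begin{equation}\label{eq:slot1}
\bG\mathbf{f}_k=\mathbf{0},\qquad\bG\mathbf{b}_k=\mathbf{g}_k.
\end{equation}

\subsubsection{Second slot}
For small $\epsilon$, we build $\bG'$ column by column. At the first $L$ shared receivers, put $\mathbf{g}'_i=\mathbf{g}_i$. At the other shared receivers, determine $\mathbf{g}'_{j+L}$ recursively from $\bG'(\mathbf{h}_j+\epsilon\mathbf{u}_j)=\mathbf{0}$, for $j\in\cI$. At each clean receiver $k$, put $\mathbf{g}'_k=\bG'\mathbf{b}_k$, which involves only columns already defined. Thus
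\begin{equation}\label{eq:slot2}
\bG'(\mathbf{f}_k+\epsilon\mathbf{b}_k)=\mathbf{0}\ \text{ for all }k,\qquad
\bG'\mathbf{b}_k=\mathbf{g}'_k\ \text{ for clean }k.
\end{equation}
At $\epsilon=0$ we have $\bG'=\bG$, by \eqref{eq:slot1}. Hence every $L$ columns of $\bG'$ are independent for small $\epsilon$. For $j\in[N-L]$, let $\mathbf{h}'_j$ be the vector in the kernel of $\bG'$ that is supported on $[j:j+L]$ and whose last entry is $h_{j+L,j}$. Then $\bG'$ is a check matrix of $\bH'$.

The matrix $\bH'$ is holomorphic in $(\bH,\epsilon)$ and equals $\bH$ at $\epsilon=0$. We can therefore fix a small $\epsilon\ne0$ for which the map $\psi:\bH\mapsto\bH'$ has an invertible Jacobian at $\bH_0$.

\subsubsection{Signals}
We specify each symbol by the pair $(\mathbf{y},\mathbf{y}')$ of vectors along which it is received in the two slots. Every user $k$ sends a symbol $s_k$ along
\[
(\mathbf{f}_k+\epsilon\mathbf{b}_k-\epsilon\mathbf{e}_k,\ \ \mathbf{f}_k+\epsilon\mathbf{b}_k).
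\]
Every clean user $k$ sends a second symbol $\tilde s_k$ along
\[
(\mathbf{f}_k,\ \ \mathbf{f}_k+\epsilon\mathbf{e}_k).
\]
In both cases, \eqref{eq:slot1} and \eqref{eq:slot2} give $\bG\mathbf{y}=\bG'\mathbf{y}'=\mathbf{0}$, and both vectors are supported on $\cR_k$. By Lemma~\ref{lem:neut}, the transmitters in $\cT_k$ can produce them with precoders that are holomorphic in $\bH$.

Ignoring noise, a shared receiver $k$ obtains $Y'_k-Y_k=\epsilon s_k$. A clean receiver $k$ obtains $Y_k=-\epsilon s_k$ and $Y'_k=\epsilon\tilde s_k$.

\subsubsection{Emulation on the actual channel}
So far the scheme is defined only near $\bH_0$, and it needs the second channel to be exactly $\psi(\bH)$. The following lemma, proved in Appendix~B, removes both restrictions.

\begin{lemma}\label{lem:emulate}
Let $\psi$ be a holomorphic map of band matrices with an invertible Jacobian at $\bH_0$. Consider two noiseless slots with channels $\bH$ and $\psi(\bH)$, for $\bH$ near $\bH_0$. Suppose that each user $k$ sends $m_k$ symbols with linear precoders that are supported on $\cT_k$ and holomorphic in $\bH$. Suppose also that receiver $k$ recovers them by fixed linear combinations of its two outputs. Then $d_k=m_k/2$ is achievable in the fading network.
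\end{lemma}

\emph{Sketch of the proof}: Replace each symbol by a Taylor series at $\bH_0$, truncated at order $n$. Such a series can be written as a polynomial in the entries of $\bH$, and equally well as a polynomial in the entries of $\psi(\bH)$. Transmitters evaluate these polynomials at the current channel, and receivers interpolate.

\subsection{Achievable DoF and Discussions}
A block delivers $N+2(M-1)$ symbols in two slots. This gives the first part of the following theorem.

\begin{theorem}[Achievable DoF]\label{thm:ach}
For all $L\ge2$ and $M\ge2$, with $N$ given by \eqref{eq:N},
\begin{equation}\label{eq:ach}
\tau_L(M)\ge\tau^{\rm c}_L(M)\ge\frac12+\frac{M-1}{N}.
\end{equation}
For $M\ge L$, the right-hand side equals $\frac{2M+L-2}{2M+2L-2}$. For every $L\ge3$ and $M\ge2$, it is strictly larger than the right-hand side of \eqref{eq:known}.
\end{theorem}
\begin{proof}
Only the comparison remains. The right-hand side of \eqref{eq:ach} exceeds $\frac12$, so we may assume $2M>L$. If $M\ge L$, the claim is $2M+2L-2>2M+L$, which holds for $L\ge3$.

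Otherwise, put $\delta=L-M\in[M-1]$. Then $\lceil L/(M-1)\rceil\le3$, so $N\le4M+6\delta-2$. Since $\frac{2M}{2M+L}=\frac12+\frac{M-\delta}{2(3M+\delta)}$, the claim follows from
\[
2(M-1)(3M+\delta)-(M-\delta)(4M+6\delta-2)=2M(M-2)+2\delta(3\delta-2)>0.\qedhere
\]
\end{proof}

\begin{remark}[Source of the gain]
Under zero-forcing, the window of a served user must contain all $L$ inactive receivers. In our scheme with $M\ge L$, the outermost clean user needs only $L+1$ of the $2L$ shared receivers, the next one needs $L+2$, and so on. Each side therefore has $M-1$ clean users instead of $M$, while the cluster grows from $L$ to $2L$ receivers with the same total loss. The net gain is $L-2$ users per block.
\end{remark}

\begin{remark}[Complexity of the scheme]
The emulation uses $2\binom{n+E}{E}$ slots, where $E=(N-L)(L+1)$, and attains a fraction $\frac{n}{n+E}$ of the DoF in \eqref{eq:ach}. This extension is long, as is usual for asymptotic alignment, but it does not depend on $K$.
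\end{remark}

\section{Converse for Consecutive Transmit Sets}\label{sec:converse}
\subsection{Cut-Set Bound with Virtual Receivers}
To avoid boundary cases, we extend the network to all integer indices. The added transmitters are silent. The added receivers are virtual, with $\cT_k=\emptyset$ and $d_k=0$, and the added links have independent coefficients with the same law as the others. None of this affects the actual users.

Fix an assignment and an achievable DoF tuple. The next lemma holds for arbitrary transmit sets and is proved in Appendix~C.

\begin{lemma}\label{lem:cut}
Let $j_1<\cdots<j_{2L}$ be transmitters, and let $\cQ=\{q_1<\cdots<q_L\}$ be receivers with
\[
j_l+L\le q_l\le j_{L+l}\qquad\text{for all }l\in[L].
\]
Let $\cU\subseteq\cQ$ be a set of users whose messages are available at none of these $2L$ transmitters. Then
\[
\sum_{k\in\cU}d_k\le r\big([j_1+L:j_{2L}]\setminus\cQ\big).
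\]
\end{lemma}

Now let the assignment be consecutive. If $k\notin\cR_k$, then $Y_k$ does not depend on $W_k$, and $d_k=0$. To every user with $d_k=0$, actual or virtual, we attach an arbitrary window of length $w$ that contains $k$. Thus $k\in\cR_k$ for all $k$.

\begin{lemma}\label{lem:window}
Let an interval $\cN$ contain the windows of all users in a nonempty set $\cU$. Let $\cD\subseteq\cN\setminus\cU$ satisfy $|\cU|+|\cD|\le L$. Then $r(\cN\setminus\cD)\ge|\cU|$.
\end{lemma}
\begin{proof}
Write $\cN=[\alpha:\beta]$, and enlarge $\cU\cup\cD$ to a set $\cQ\subseteq\cN$ of size $L$. Apply Lemma~\ref{lem:cut} with the transmitters $[\alpha-L:\alpha-1]\cup[\beta-L+1:\beta]$ and the users in $\cU$ that have positive DoF. This gives $\sum_{k\in\cU}(1-r_k)\le r(\cN\setminus\cQ)$. Adding $r(\cU)$ to both sides proves the lemma.
\end{proof}

\subsection{Optimal DoF}
\begin{theorem}[Optimality]\label{thm:opt}
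For all $L\ge2$ and $M\ge1$,
\begin{equation}\label{eq:upper}
\tau^{\rm c}_L(M)\le1-\frac{L}{2M+3L-2}.
\end{equation}
If $M>L^2$, or if $L=2$ and $M\ge3$, then
\begin{equation}\label{eq:exact}
\tau^{\rm c}_L(M)=1-\frac{L}{2M+2L-2}.
\end{equation}
\end{theorem}

Bound \eqref{eq:upper} follows directly from Lemma~\ref{lem:window}. Every interval of $2w+L-2$ receivers contains the windows of its $L$ central users, and so has loss at least $L$.

The converse in \eqref{eq:exact} is proved in Appendix~D. It rests on the fact that a window cannot extend fully to both sides of its user. We sweep along the line, and at each stage examine $L$ users about one window length ahead. If all of them look forward, a loss of $L$ occurs within $2w-2$ positions. If one of them looks back, it forces an extra loss of at least $\frac12$, which pays for a slightly longer step.

\subsection{Comparison with Other Works}
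Table~\ref{tab:compare} compares our bounds with \eqref{eq:known}. For $L=2$, which is Wyner's symmetric model, Theorem~\ref{thm:opt} gives $\frac{M}{M+1}$ when $M\ge3$. The zero-forcing scheme of \cite{EAV} is then optimal among consecutive assignments. For $L\ge3$ and $M\ge2$ it is never optimal. The improvement is largest when $M$ is comparable to $L$. For $M=L\to\infty$, our per-user DoF tends to $\frac34$, while \eqref{eq:known} stays at $\frac23$.

\begin{table}[t]
\centering
\caption{Bounds on the per-user DoF}\label{tab:compare}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$(L,M)$&$(2,3)$&$(3,2)$&$(3,3)$&$(3,10)$&$(4,2)$&$(6,3)$&$(6,6)$\\\hline
Lower bound in \cite{EAV}&$3/4$&$4/7$&$2/3$&$20/23$&$1/2$&$1/2$&$2/3$\\\hline
Lower bound in Theorem~\ref{thm:ach}&$3/4$&$7/12$&$7/10$&$7/8$&$11/20$&$4/7$&$8/11$\\\hline
Upper bound on $\tau^{\rm c}_L(M)$&$3/4$&$8/11$&$10/13$&$7/8$&$5/7$&$8/11$&$11/14$\\\hline
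\end{tabular}
\end{table}

\section{Extension to Arbitrary Transmit Sets and Average Backhaul Load}\label{sec:ext}
\subsection{Arbitrary Transmit Sets}
When transmit sets may have gaps, $L$ neighboring users can together occupy about $LM$ transmitters. Applying Lemma~\ref{lem:cut} to them directly would lose a factor of about $L$. We instead choose the $L$ users from a larger group.

\begin{lemma}\label{lem:gap}
Let $\cN=[\alpha:\beta]$ be an interval of $\gamma$ receivers with $r(\cN)<L$, and put $\delta_k=\min\{k-\alpha,\beta-k\}$. For every integer $\Delta\ge2L$, at most $L(2\gamma/\Delta)^{2L}$ users $k\in\cN$ satisfy $|\cT_k|\le\delta_k-\Delta$.
\end{lemma}
\begin{proof}
For such a user, each of $[\alpha-L:k-L]$ and $[k:\beta]$ contains at least $\Delta$ transmitters outside $\cT_k$. The user can therefore select $L$ of them on the left and $L$ on the right in at least $\binom\Delta L^2$ ways. There are at most $\binom\gamma L^2$ selections in total.

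Suppose that $L$ users could make the same selection. Lemma~\ref{lem:cut}, with these users as $\cU=\cQ$, would then give $r(\cN)\ge L$. Hence every selection belongs to at most $L-1$ users. The number of users is thus at most $(L-1)\binom\gamma L^2/\binom\Delta L^2\le L(2\gamma/\Delta)^{2L}$.
\end{proof}

\begin{theorem}[Unrestricted assignments]\label{thm:general}
For fixed $L\ge2$ and $M\to\infty$,
\[
\frac{L}{2M+O\big(M^{2L/(2L+1)}\big)}\le1-\tau_L(M)\le\frac{L}{2M+2L-2}.
\]
In particular, $M(1-\tau_L(M))\to L/2$.
\end{theorem}
\begin{proof}
The right inequality is Theorem~\ref{thm:ach}. For the left one, put $\Delta=\lceil M^{2L/(2L+1)}\rceil$ and $\gamma=2M+(3+36^LL)\Delta$. For large $M$ we have $\Delta\ge2L$ and $\gamma\le3M$, so $L(2\gamma/\Delta)^{2L}\le36^LL\Delta$. An interval of length $\gamma$ contains $(1+36^LL)\Delta$ users with $\delta_k\ge M+\Delta$. By Lemma~\ref{lem:gap}, every such interval has loss at least $L$.
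\end{proof}

\subsection{Average Backhaul Load}
Following \cite{EV}, replace the constraint $|\cT_k|\le M$ by $\sum_k|\cT_k|\le BK$. Denote the resulting asymptotic per-user DoF by $\tau^{\rm av}_L(B)$.

\begin{proposition}
For fixed $L\ge2$, we have $B(1-\tau^{\rm av}_L(B))\to L/4$ as $B\to\infty$.
\end{proposition}
\begin{proof}
Achievability follows from the zero-forcing scheme of \cite{EAV,EV}. Put $m=\lfloor2B\rfloor$, and use isolated blocks of $2m+L$ users whose middle $L$ receivers are switched off. For $\delta\in[m]$, user $m+1-\delta$ is assigned $[m+1-\delta:m]$, and user $m+L+\delta$ is assigned $[m+1:m+\delta]$. In each case, the channel from these $\delta$ transmitters to the $\delta$ active receivers they reach is triangular and invertible. Every active user thus gets one DoF. The load is $\frac{m(m+1)}{2m+L}\le B$, and the per-user loss is $\frac{L}{2m+L}$.

For the converse, let $\rho=r([K])/K$. From left to right, split $[K]$ into maximal intervals of loss less than $L$, separated by single receivers. Each interval together with the receiver after it has loss at least $L$. The number $n$ of intervals is therefore at most $\rho K/L+1$, and their lengths sum to at least $K-n$.

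Fix $\theta\in(0,\frac14)$. For an interval $\cN$ of length $\gamma$, apply Lemma~\ref{lem:gap} with $\Delta=\max\{2L,\lceil\theta\gamma\rceil\}$. Since $\sum_k\delta_k\ge(\gamma^2-2\gamma)/4$ and $\delta_k\le\gamma$,
\[
\sum_{k\in\cN}|\cT_k|\ge\left(\tfrac14-\theta\right)\gamma^2-c_\theta\gamma,\qquad c_\theta\triangleq\tfrac12+2L+L(2/\theta)^{2L}.
\]
Summing over the intervals and using convexity gives $(B+c_\theta)K\ge(\frac14-\theta)(K-n)^2/n$. Letting $K\to\infty$, we find that $\rho^*=1-\tau^{\rm av}_L(B)$ satisfies
\[
(B+c_\theta)\rho^*\ge\left(\tfrac14-\theta\right)L\,(1-\rho^*/L)^2.
\]
Now let $B\to\infty$, so that $\rho^*\to0$, and then let $\theta\to0$.
\end{proof}

\section{Conclusion and Future Direction}\label{sec:conclusion}
We studied transmitter cooperation in locally connected linear networks. Successive neutralization, followed by alignment of the remaining interference, improves on the best known per-user DoF for every $L\ge3$ and $M\ge2$. For consecutive transmit sets and $M>L^2$, the resulting value $\frac{2M+L-2}{2M+2L-2}$ is exactly optimal. For arbitrary transmit sets, the loss is asymptotically $\frac{L}{2M}$ under a maximum constraint and $\frac{L}{4B}$ under an average constraint.

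Two questions remain. The first is whether \eqref{eq:exact} holds for all $M\ge L$, and what replaces it for $M<L$, where we do not claim that our scheme is optimal. The second is whether transmit sets with gaps can change the lower-order terms in Theorem~\ref{thm:general}.

\section*{Appendix A: Proof of Lemma~\ref{lem:factor}}
We first show that, for $m\in[L]$ and $k\in[N-m+1]$, the interval $[a_k:a_{k+m-1}+M-1]$ contains at least $m$ inner transmitters. There are three cases.
\begin{itemize}
\item If $a_k<M$, it contains the first $m$ inner transmitters, because $a_{k+m-1}\ge a_m=m$ by (P1).
\item If $a_{k+m-1}+M-1>N-M-L+1$, it contains the last $m$ inner transmitters, because $a_k\le a_{N-m+1}=N-M-L+2-m$ by (P1).
\item Otherwise all its elements are inner. Their number is $M+m-1-(o_{k+m-1}-o_k)$, which is at least $m$ by (P2).
\end{itemize}
In particular, each $\cJ_k$ is a nonempty interval. We also obtain the following property.
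\begin{itemize}
\item[(P3)] An interval of $\ell\le L-1$ inner transmitters contains $\cJ_k$ for at most $\ell$ users $k$.
\end{itemize}
Indeed, suppose that it does so for $\ell+1$ users, and let $k$ be the first of them. By monotonicity, it contains every inner transmitter in $[a_k:a_{k+\ell}+M-1]$. There are at least $\ell+1$ of these, a contradiction.

Write \eqref{eq:factor} as $\bG=\mathbf{V}\mathbf{C}$. Here $\mathbf{V}$ has columns $\mathbf{v}_j$, $j\in\cI$, and the $k$-th column of $\mathbf{C}$ is supported on $\cJ_k$. It suffices to find one point where the differential of $(\mathbf{V},\mathbf{C})\mapsto\mathbf{V}\mathbf{C}$ is onto. The implicit function theorem then gives a holomorphic right inverse on an open set $\Omega$.

Take $\mathbf{v}_j=\mathbf{e}_l$, where $l\in[L]$ and $l\equiv j\pmod L$, and take $\mathbf{C}$ generic. For $l\in[L]$, let $\cU_l$ be the set of users $k$ for which $\cJ_k$ has no element congruent to $l$. For any $\cU\subseteq\cU_l$, the union $\bigcup_{k\in\cU}\cJ_k$ splits into maximal intervals. Each has at most $L-1$ elements, since it avoids the residue $l$. By (P3), the union has at least $|\cU|$ elements. By Hall's theorem, the sets $\cJ_k$, $k\in\cU_l$, have distinct representatives. The columns of a generic $\mathbf{C}$ indexed by $\cU_l$ are therefore independent, for all $l$ simultaneously.

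The differential is $(\dot{\mathbf{V}},\dot{\mathbf{C}})\mapsto\dot{\mathbf{V}}\mathbf{C}+\mathbf{V}\dot{\mathbf{C}}$. Its $l$-th row involves only the $l$-th row of $\dot{\mathbf{V}}$ and the entries $\dot c_{j,k}$ with $j\equiv l$. Different rows can thus be set independently. Within row $l$, the entries in the columns $\cU_l$ do not involve $\dot{\mathbf{C}}$, and can be set arbitrarily through $\dot{\mathbf{V}}$ by the independence just shown. Every other column $k$ has some $j\in\cJ_k$ with $j\equiv l$, and its entry can then be set through $\dot c_{j,k}$. The differential is onto, and Lemma~\ref{lem:factor} follows.

\section*{Appendix B: Proof of Lemma~\ref{lem:emulate}}
Identify band matrices with points of $\mathbb{C}^E$, where $E=(N-L)(L+1)$. Let $T_n=\binom{n+E}{E}$ be the number of monomials of degree at most $n$ in $E$ variables. Let $\mathcal{O}_n$ be the ring of functions holomorphic near $\bH_0$, taken modulo those that vanish to order at least $n$ at $\bH_0$. It has dimension $T_{n-1}$.

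Both $\boldsymbol{\zeta}=\bH-\bH_0$ and $\boldsymbol{\zeta}'=\psi(\bH)-\psi(\bH_0)$ are local coordinates at $\bH_0$. Each element of $\mathcal{O}_n$ is therefore represented by exactly one polynomial of degree less than $n$ in $\boldsymbol{\zeta}$, and by exactly one such polynomial in $\boldsymbol{\zeta}'$.

Replace each data symbol by an element of $\mathcal{O}_n$, that is, by $T_{n-1}$ complex symbols. The entries of $\bH$, of $\psi(\bH)$ and of the precoders define elements of $\mathcal{O}_n$. Transmitter $j$ can thus compute its two inputs $X_j,X'_j\in\mathcal{O}_n$ from the messages it knows. The decoding relations are identities between holomorphic functions, so they remain valid in $\mathcal{O}_n$. It remains to convey to receiver $i$ the two elements
\[
Y_i=\sum_jh_{i,j}X_j,\qquad Y'_i=\sum_j\psi(\bH)_{i,j}X'_j.
\]

Consider $Y'_i$. Let $p_j$ be the polynomial in $\boldsymbol{\zeta}'$ that represents $X'_j$. In each of $T_n$ actual slots, transmitter $j$ sends $p_j(\bH(t)-\psi(\bH_0))$. Apart from noise, receiver $i$ then observes the value of the polynomial
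\[
\sum_j\big(\psi(\bH_0)_{i,j}+\zeta'_{i,j}\big)\,p_j(\boldsymbol{\zeta}')
\]
at the point $\boldsymbol{\zeta}'=\bH(t)-\psi(\bH_0)$. This polynomial has degree at most $n$, and its class in $\mathcal{O}_n$ is $Y'_i$.

The $T_n\times T_n$ matrix that evaluates all monomials at the $T_n$ points has a determinant that is not identically zero, since the monomials are linearly independent functions. It is therefore invertible almost surely. The receiver interpolates the polynomial and discards the terms of degree $n$, which gives $Y'_i$. Another $T_n$ slots convey $Y_i$ in the same way, with $\boldsymbol{\zeta}$ and $\bH_0$ in place of $\boldsymbol{\zeta}'$ and $\psi(\bH_0)$.

In each frame of $2T_n$ slots, receiver $k$ thus obtains its $m_kT_{n-1}$ symbols free of interference, with additive Gaussian noise whose covariance does not depend on $P$. The channel is bounded, so Gaussian symbols with variance a small constant times $P$ meet the power constraint. By \eqref{eq:logmoment}, coding across frames gives $m_kT_{n-1}\log P-O(1)$ bits per frame. Since $T_{n-1}/T_n=n/(n+E)\to1$, Lemma~\ref{lem:emulate} follows.

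\section*{Appendix C: Proof of Lemma~\ref{lem:cut}}
Put $\cN=[j_1+L:j_{2L}]$, $\cA=\cN\setminus\cQ$, and $\cX=[j_1:j_{2L}]\setminus\{j_1,\ldots,j_{2L}\}$. Then $\cQ\subseteq\cN$ and $|\cA|=|\cX|$.

We first show that the channel submatrix $\bH_{\cA,\cX}$ is invertible almost surely. Let $A(x)$, $X(x)$, $Q(x)$ and $J(x)$ count the elements not exceeding $x$ in $\cA$, $\cX$, $\cQ$ and $\{j_1,\ldots,j_{2L}\}$, respectively. We claim that $A(x)\le X(x)\le A(x+L)$ for all $x$.
\begin{itemize}
\item For $x\in\cN$, we have $X(x)-A(x)=L+Q(x)-J(x)\ge0$, because $q_l\le j_{L+l}$.
\item For $x+L\in\cN$, we have $A(x+L)-X(x)=J(x)-Q(x+L)\ge0$, because $j_l+L\le q_l$.
\end{itemize}
Outside these ranges the respective inequality is trivial. Consequently, if $j$ is the $l$-th smallest element of $\cX$, then the $l$-th smallest element of $\cA$ lies in $[j:j+L]$. This is a perfect matching along existing links, so $\det\bH_{\cA,\cX}$ is a nonzero polynomial.

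Consider a code of block length $T$. All information quantities below are conditioned on the channel, and signals denote entire sequences. Let $\bar W$ collect all messages of users outside $\cU$. The receivers in $\cN$ hear only the transmitters in $[j_1:j_{2L}]$, and $\bar W$ determines $X_{j_1},\ldots,X_{j_{2L}}$. Hence, in each slot,
\[
Y_{\cU}=\boldsymbol{\Lambda}Y_{\cA}+(\text{a function of }\bar W)+Z_{\cU}-\boldsymbol{\Lambda}Z_{\cA},\qquad\boldsymbol{\Lambda}=\bH_{\cU,\cX}\bH_{\cA,\cX}^{-1}.
\]
By \eqref{eq:logmoment},
\[
I(W_{\cU};Y_{\cU}\mid Y_{\cA},\bar W)\le h(Z_{\cU}-\boldsymbol{\Lambda}Z_{\cA})-h(Z_{\cU})\le cT,
\]
where $c$ does not depend on $P$ or $T$. Fano's inequality now gives
\begin{align*}
T\sum_{k\in\cU}R_k-o(T)&\le I(W_{\cU};Y_{\cA}\mid\bar W)+cT\\
&=h(Y_{\cA}\mid\bar W)-h(Z_{\cA})+cT\\
&\le\sum_{i\in\cA}\big[h(Y_i\mid W_i)-h(Z_i)\big]+cT.
\end{align*}
The last step uses that $W_i$ is part of $\bar W$ for every $i\in\cA$. Finally, the power constraint and Fano's inequality give
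\[
h(Y_i\mid W_i)-h(Z_i)=h(Y_i)-h(Z_i)-I(W_i;Y_i)\le T(\log P+c')-TR_i+o(T)
\]
for $P\ge1$ and another constant $c'$. Dividing by $T\log P$ and taking limits proves Lemma~\ref{lem:cut}.

\section*{Appendix D: Optimality (Proof of \eqref{eq:exact} in Theorem~\ref{thm:opt})}
Achievability is Theorem~\ref{thm:ach}. For the converse, put
\[
D=2w-2,\qquad\kappa=L/D,\qquad\Phi(x)=\sum_{i=1}^xr_i.
\]
Call a pair $(s,\nu)$, with $s\ge2$, \emph{certified} if $\Phi(s)\ge\nu$ and $\Phi(s-2)\ge\nu-1$.

\emph{Claim}: For every certified $(s,\nu)$, there is a certified $(s',\nu')$ with $0<s'-s\le D+2L$ and $\nu'-\nu\ge\kappa(s'-s)$.

The pair $(2,0)$ is certified. Applying the claim until $s\ge K$, and using $r_i\le1$, gives $\Phi(K)\ge\kappa(K-2)-D-2L$. Hence $\tau^{\rm c}_L(M)\le1-\kappa$, as required.

We will obtain certified pairs from the following rule.
\begin{itemize}
\item[($*$)] Suppose that $L$ users with indices at most $e-2$ have their windows inside $[x+1:e]$, and that at most one of these windows contains $e$. Then $(e,\nu')$ is certified for every $\nu'\le\Phi(x)+L$.
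\end{itemize}
Indeed, Lemma~\ref{lem:window} gives $\Phi(e)\ge\Phi(x)+L$. Applied to $L-1$ windows inside $[x+1:e-1]$, with $\cD=\{e-1\}$, it also gives $\Phi(e-2)\ge\Phi(x)+L-1$.

To prove the claim, put $z=s+w-1$ and $\mathcal{K}=[z-L+1:z]$. Then $s+D=z+w-1$, and all users in $\mathcal{K}$ have indices greater than $s$. Call user $k$ \emph{backward} if $a_k\le s$. Since $k-w+1\le a_k\le k$, no user $k>z$ is backward, and every window satisfies $\max\cR_k\le k+w-1$. Let $\lambda$ be the number of backward users in $\mathcal{K}$.

If $\lambda=0$, rule ($*$) applied to $\mathcal{K}$ certifies $(s+D,\nu+L)$, and the claim holds. From now on assume $\lambda\ge1$.

\subsubsection*{Step 1 (a backward user forces extra loss)}
A backward user $k\in\mathcal{K}$ has $s-L+1\le a_k\le s$. We apply Lemma~\ref{lem:window} with $\cU=\{k\}$ and $\cN=\cR_k$.
\begin{itemize}
\item[(a)] Suppose $a_k=s-L+1$. This forces $k=z-L+1$, and $\cR_k$ ends at $k\le z-1$. Taking $\cD=[a_k:s]\setminus\{i\}$ gives $r_i+\Phi(z-1)-\Phi(s)\ge1$ for $i=s-1$ and for $i=s$. The sum of these two inequalities is
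\[
2\Phi(z-1)\ge2+\Phi(s)+\Phi(s-2)\ge2\nu+1.
\]
So $\Phi(z-1)\ge\nu+\frac12$.
\item[(b)] Suppose $s-L+1<a_k<s$. Taking $\cD=[a_k:s]$ gives $\Phi(z-1)\ge\nu+1$.
\item[(c)] Suppose $a_k=s$, so that $\cR_k=[s:z]$. Taking $\cD=\{s\}$ gives $\Phi(z)\ge\nu+1$. If $L\ge3$ and $k\ne z$, taking $\cD=\{s,z\}$ gives $\Phi(z-1)\ge\nu+1$.
\end{itemize}
If user $z$ is backward, it falls under (c).

If $L=2$ and (c) occurs, then $(z,\nu+1)$ is certified and $\kappa(z-s)=1$, so the claim holds. We may therefore assume that either $L\ge3$, or $L=2$ and (c) does not occur. In the latter case $\lambda=1$.

Put $x=z$ if $z$ is the only backward user in $\mathcal{K}$, and $x=z-1$ otherwise. When $\lambda\ge3$, some backward user in $\mathcal{K}$ differs from both $z-L+1$ and $z$. Hence (a)--(c) give
\begin{equation}\label{eq:gain}
\Phi(x)\ge\nu+g,\qquad g\triangleq\begin{cases}\frac12,&\text{if }\lambda\le2,\\1,&\text{if }\lambda\ge3.\end{cases}
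\end{equation}

\subsubsection*{Step 2 (the next certified pair)}
Consider the $L+\lambda-1$ users in $[z+1:z+L+\lambda-1]$. None of them is backward.

Suppose first that at least $\lambda$ of them have $a_k\le x$. Take $\lambda$ such users, together with the $L-\lambda$ users in $\mathcal{K}$ that are not backward. All $L$ windows lie inside $[s+1:s+D]$, and at most one contains $s+D$. Indeed, if $x=z-1$, only the window of user $z$ can do so. If $x=z$, then $\lambda=1$, user $z$ is not taken, and only the single added user can do so. The indices of these users are at most $z+L+\lambda-1\le s+D-2$, because $M\ge\lambda+2$ under either hypothesis of the theorem. By ($*$), the pair $(s+D,\nu+L)$ is certified, and the claim holds.

Otherwise, at least $L$ of them have $a_k>x$. Their windows lie inside $[x+1:e]$, where $e=s+D+L+\lambda-1$. Only the window of user $z+L+\lambda-1$ can contain $e$, and all indices are at most $e-w+1\le e-2$. By ($*$) and \eqref{eq:gain}, the pair $(e,\nu+g+L)$ is certified. It satisfies the claim provided that $g\ge\kappa(L+\lambda-1)$, that is,
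\[
L(L+\lambda-1)\le2g(M+L-1).
\]
We check this in each case.
\begin{itemize}
\item For $L=2$ we have $\lambda=1$, and the inequality reads $M\ge3$.
\item For $L\ge3$ and $\lambda\le2$, it follows from $M\ge L^2+1$.
\item For $\lambda\ge3$, it follows from $L(2L-1)\le2M$.
\end{itemize}
This proves the claim, and with it Theorem~\ref{thm:opt}.

\end{document}
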